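\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}

\begin{document}

\title{A short proof of Biggs' conjecture on the resistance of a distance-regular graph}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Markowsky and Koolen proved that, in a distance-regular graph of valency at least 3, no resistance exceeds $1+\frac{94}{101}$ times the resistance across an edge, with equality only in the Biggs--Smith graph. We give a simpler proof. One elementary estimate covers all graphs with $b_1\ge3$. The only result quoted without proof is the list of cubic distance-regular graphs, which is needed when $b_1=2$.
\end{abstract}

\section{Introduction}

Our purpose is to give a simple proof of the following theorem, conjectured by Biggs \cite{biggs} and first proved by Markowsky and Koolen \cite{mk}.

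\begin{theorem}\label{main}
Suppose that $G$ is distance-regular, with valency $k\ge3$ and diameter $D$, and write $d_i$ for the electric resistance between two vertices at distance $i$. Then
\[
\max_i d_i=d_D\le\Big(1+\frac{94}{101}\Big)d_1,
\]
with equality if and only if $G$ is the Biggs--Smith graph.
\end{theorem}

The proof in \cite{mk} has eleven cases. The simplest earlier proof that we know of is due to Koolen and Markowsky \cite{km}, and has six cases, some of which divide further. It uses the classification of the graphs of valency 3, the computer classification for valency 4 \cite{bk}, a diameter bound for graphs with a quadrangle, the inequality $c_3\ge\frac32c_2$ for $c_2>1$, and a classification result for Terwilliger graphs. It also uses two estimates of Koolen, Markowsky and Park \cite{kmp}, which depend on the diameter bounds of \cite{ivanov} and \cite{bhk}. Of all this we quote only the classification for valency 3. Some input of that kind is unavoidable, because Theorem \ref{main} implies that there are finitely many cubic distance-regular graphs.

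We keep the plan of \cite{mk,km}, in which Biggs' potentials are divided into a head that decays geometrically and a short tail. The main new step is to measure the decay by $b_3$ instead of $b_1$, and then to apply the inequality $b_1\ge c_2+b_3$, valid for $c_2>1$. One computation then replaces the four cases of \cite{km} with $b_1\ge3$, and quadrangles and Terwilliger graphs never appear. The statements of our three lemmas are known. We credit them where they occur, and give each a short direct proof.

Section 2 contains the graph theory, and Section 3 the facts about potentials. Theorem \ref{main} is proved in Section 4. Section 5 gives some consequences, among them the finer result of \cite{mk} that identifies the four graphs closest to the bound.

\section{Distance-regular graphs}

Graphs are finite, simple and connected, and $d$ denotes distance. For vertices $x,y$, let $C(x,y)$ and $B(x,y)$ be the sets of neighbors of $y$ whose distance from $x$ is $d(x,y)-1$ and $d(x,y)+1$, respectively. The graph is {\em distance-regular} if $c_i=|C(x,y)|$ and $b_i=|B(x,y)|$ depend only on $i=d(x,y)$. From now on $G$ is such a graph, with $n$ vertices, diameter $D$ and valency $k=b_0\ge3$. Its {\em intersection array} is $(b_0,\dots,b_{D-1};c_1,\dots,c_D)$. We have $c_1=1$ and $b_D=0$, and adjacent vertices have $a_1=k-b_1-1$ common neighbors. The number $k_i$ of vertices at distance $i$ from a given vertex satisfies $k_{i-1}b_{i-1}=k_ic_i$.

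Write $[x,y,z]$ if $d(x,z)=d(x,y)+d(y,z)$. In this situation the triangle inequality gives
\begin{equation}\label{incl}
C(y,z)\subseteq C(x,z),\qquad B(x,z)\subseteq B(y,z),\qquad C(z,y)\subseteq B(x,y).
\end{equation}
Hence the $c_i$ are nondecreasing, the $b_i$ are nonincreasing, and $c_h\le b_i$ whenever $h+i\le D$. Throughout the paper,
\[
j=\min\{i: c_i\ge b_i\}.
\]
If $j\le i\le D-j$, then $c_j\le c_i\le b_j\le c_j$ and $c_j\le b_i\le b_j$. Thus
\begin{equation}\label{flat}
b_i=c_i=c_j\qquad(j\le i\le D-j).
\end{equation}

The first lemma is deduced in \cite{mk} from Ivanov's bound \cite{ivanov}. It can be obtained from \eqref{incl} alone.

\begin{lemma}\label{diam}
If $j\ge2$, then $D\le3j-1$.
\end{lemma}

\begin{proof}
Suppose $D\ge3j$, and put $c=c_j$. By \eqref{flat}, $b_i=c_i=c$ for $j\le i\le2j$. Choose vertices with $[o,u,v]$, $d(o,u)=j+1$ and $d(u,v)=j-1$. Let $P=C(o,u)$, so that $|P|=c$. We make two observations.

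\smallskip
(a) {\em If $p\in P$, $[o,p,w]$ and $d(p,w)=j$, then $d(u,w)=j-1$.} Indeed, the sets $C(w,p)\subseteq B(o,p)$ both have size $c$, and $u$ lies in the second.

\smallskip
(b) {\em If $d(u,z)=j-1$, $d(p,z)\ge j-1$ for all $p\in P$, and $w\in B(u,z)$, then $d(p,w)\ge j$ for some $p\in P$.} Indeed, $C(w,u)$ has size $c$ and contains the nonempty set $C(z,u)$, which is disjoint from $P$. So it cannot contain $P$.

\smallskip
Every $p\in P$ satisfies $[o,p,v]$ and $d(p,v)=j$. Comparing sizes in \eqref{incl} gives $C(p,v)=C(o,v)$ and $B(p,v)=B(o,v)$, so $[o,p,w]$ holds for every neighbor $w$ of $v$. Given $w\in B(u,v)$, take $p$ from (b) with $z=v$. By (a), $d(p,w)\ne j$, so $w\in B(p,v)=B(o,v)$. Therefore $B(u,v)=B(o,v)$ and $b_{j-1}=c$.

The minimality of $j$ now gives $c_{j-1}<c$, so there is a vertex $z\in C(o,v)\setminus C(u,v)$. As $z\notin B(o,v)=B(u,v)$, we have $d(u,z)=j-1$. For every $p\in P$ we have $[o,p,z]$ and $d(p,z)=j-1$, and hence $B(p,z)=B(o,z)$, both sets having size $c$. Take any $w\in B(u,z)$, and take $p$ from (b). Then $w\in B(p,z)=B(o,z)$, so $d(p,w)=j$ and $[o,p,w]$. Since $d(u,w)=j$, this contradicts (a).
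\end{proof}

The first inequality below is contained in \cite[Proposition 5.4.4]{bcn}, and the second is a special case of an inequality of Koolen \cite{koolen}.

\begin{lemma}\label{local}
If $D\ge3$ and $c_2>1$, then $b_1>b_2$ and $b_1\ge c_2+b_3$.
\end{lemma}

\begin{proof}
Fix an edge $xy$, and let $X=B(y,x)$ and $Y=B(x,y)$. Form a bipartite graph $\Gamma$ by joining $x'\in X$ to $y'\in Y$ when $d(x',y')\le2$. Both sides have size $b_1$, and by \eqref{incl} $\Gamma$ is regular of degree $b_1-b_2$.

To see that this degree is positive, take $x'\in X$ and a common neighbor $z\ne x$ of $x'$ and $y$. If $z\in Y$, then $x'z$ is an edge of $\Gamma$. Otherwise $z$ is adjacent to both $x$ and $y$. It has $a_1$ common neighbors with each, so it has equally many neighbors in $X$ and in $Y$. Hence it has a neighbor $y'\in Y$, and $x'y'$ is an edge of $\Gamma$.

Now choose $w$ with $[x,y,w]$ and $d(y,w)=2$. The $c_2$ vertices of $C(w,y)\subseteq Y$ are adjacent to $w$, and the $b_3$ vertices of $B(w,x)\subseteq X$ are at distance 4 from $w$. So $\Gamma$ has no edge between these two sets. As $\Gamma$ is regular of positive degree, the first set has at least $c_2$ neighbors in $X$. Thus $c_2+b_3\le b_1$.
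\end{proof}

\section{Electric resistance on distance-regular graphs}

Give every edge resistance 1. The potentials of Biggs \cite{biggs} are
\[
\phi_i=\frac{k(k_{i+1}+\dots+k_D)}{k_ib_i}\quad(0\le i<D),\qquad \phi_i=0\quad(i\ge D).
\]
Since $k_{i-1}b_{i-1}=k_ic_i$, they satisfy
\begin{equation}\label{rec}
\phi_0=n-1,\qquad c_i\phi_{i-1}=b_i\phi_i+k\quad(1\le i\le D).
\end{equation}
As $b_i/c_i$ and $k/c_i$ are nonincreasing, downward induction from $\phi_{D-1}>\phi_D$ shows that the $\phi_i$ are nonincreasing.

\begin{proposition}[Biggs \cite{biggs}]\label{res}
For $1\le i\le D$ we have $d_i=2(\phi_0+\dots+\phi_{i-1})/(nk)$.
\end{proposition}

\begin{proof}
Let $h_u(x)=\sum_{0\le t<d(u,x)}\phi_t$. By \eqref{rec}, the sum of $h_u(x)-h_u(y)$ over the neighbors $y$ of $x$ is $k$ if $x\ne u$, and $k-nk$ if $x=u$. So the voltage $h_v-h_u$ is harmonic off $\{u,v\}$ and drives a current $nk$ from $u$ to $v$. Its values at $u$ and $v$ differ by $2h_u(v)$.
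\end{proof}

The next estimate, and the idea of proving it by pairing terms, come from \cite{kmp}.

\begin{lemma}\label{tail}
If $j\ge2$, then $\phi_j+\dots+\phi_{D-1}\le(j-\frac12)\phi_{j-1}$.
\end{lemma}

\begin{proof}
Put $s=k/c_j$ and $\ell=\max(0,D-2j+1)$. Lemma \ref{diam} gives $\ell\le j$. By \eqref{rec} we have $0\le\phi_{i-1}-\phi_i\le s$ for all $i\ge j$, and by \eqref{flat} the first $\ell$ of these differences equal $s$. Also $\phi_{2j-1+\ell}=0$. For $1\le t\le j$ it follows that
\[
\phi_{j-1+t}\le\phi_{j-1}-s\min(t,\ell),\qquad
\phi_{3j-1-t}\le s\max(0,\ell+t-j)\le s\min(t,\ell).
\]
Hence $\phi_{j-1+t}+\phi_{3j-1-t}\le\phi_{j-1}$. Add these inequalities for $t<j$, together with half of the one for $t=j$. The left side is then $\phi_j+\dots+\phi_{3j-2}$, and $D-1\le 3j-2$.
\end{proof}

\section{Proof of Theorem}

By Proposition \ref{res}, the $d_i$ increase with $i$, and $d_D/d_1=1+Q$, where
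\[
Q=\frac{\phi_1+\dots+\phi_{D-1}}{\phi_0}.
\]
We must show that $Q\le\frac{94}{101}$, with equality exactly for the Biggs--Smith graph. When $b_1\ge3$ we obtain more.

\begin{theorem}\label{big}
If $b_1\ge3$, then $Q<\dfrac78+\dfrac1{8b_1}\le\dfrac{11}{12}$.
\end{theorem}

\begin{proof}
Here $j\ge2$. Let $T=\phi_2+\dots+\phi_{D-1}$. Since $\phi_0>b_1\phi_1$, it is enough to prove
\begin{equation}\label{goal}
T\le\tfrac78(b_1-1)\phi_1.
\end{equation}
For $j=2$ this follows from Lemma \ref{tail}, so let $j\ge3$. Put $\beta=\max(b_3,2)$ and $\alpha=1-1/\beta$. For $3\le i<j$ we have $c_i\le b_i-1$ and $b_i\le\beta$, so \eqref{rec} gives $\phi_i\le\alpha\phi_{i-1}$. Together with Lemma \ref{tail}, this yields $T\le F(j-3)\phi_2$, where
\[
F(m)=\sum_{t=0}^{m-1}\alpha^t+\big(m+\tfrac72\big)\alpha^m=\beta+\big(m+\tfrac72-\beta\big)\alpha^m.
\]
The difference $F(m+1)-F(m)$ equals $\alpha^m(2\beta-m-\frac92)/\beta$. So the largest value of $F$ on the nonnegative integers is
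\[
F(2\beta-4)=\beta+\big(\beta-\tfrac12\big)\alpha^{2\beta-4}.
\]
This is $\frac72$ for $\beta=2$. For $\beta\ge3$ it is less than $\frac32\beta$, because $\alpha^{2\beta-4}\le\alpha^{\beta-1}\le\frac12$. Consequently
\begin{equation}\label{head}
T\le\frac74\,\beta\phi_2<\frac74\cdot\frac{\beta c_2}{b_2}\,\phi_1.
\end{equation}

It remains to check that $2\beta c_2\le b_2(b_1-1)$. Note that $b_2\ge c_2+1$ and $b_2\ge\beta$. If $c_2=1$, the inequality follows from $b_1\ge3$. If $c_2>1$, the two parts of Lemma \ref{local} give $b_1\ge c_2+2$ and $b_1\ge c_2+b_3$. Thus $b_1\ge c_2+\beta$, and
\[
b_2(b_1-1)\ge b_2(c_2-1)+b_2\beta\ge\beta(c_2-1)+(c_2+1)\beta=2\beta c_2.\qedhere
\]
\end{proof}

For the remaining graphs we use the theorem of Biggs, Boshier and Shawe-Taylor \cite{bbs} (also \cite[Theorem 7.5.1]{bcn}): {\em up to isomorphism, the distance-regular graphs of valency $3$ are $K_4$, $K_{3,3}$, the Petersen graph, the cube and the Heawood graph, all of diameter at most $3$, and the first eight graphs in the following table.} The potentials in the table are computed from \eqref{rec}.

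\begin{center}
\footnotesize
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{lllr}
Name & Intersection array & $\phi_0,\dots,\phi_{D-1}$ & $Q$\\
\hline
Pappus graph & (3,2,2,1;1,1,2,3) & $17,7,2,1$ & $10/17$\\
Coxeter graph & (3,2,2,1;1,1,1,2) & $27,12,\frac92,\frac32$ & $2/3$\\
Tutte's 8-cage & (3,2,2,2;1,1,1,3) & $29,13,5,1$ & $19/29$\\
Dodecahedron & (3,2,1,1,1;1,1,1,2,3) & $19,8,5,2,1$ & $16/19$\\
Desargues graph & (3,2,2,1,1;1,1,2,2,3) & $19,8,\frac52,2,1$ & $27/38$\\
Tutte's 12-cage & (3,2,2,2,2,2;1,1,1,1,1,3) & $125,61,29,13,5,1$ & $109/125$\\
Biggs--Smith graph & (3,2,2,2,1,1,1;1,1,1,1,1,1,3) & $101,49,23,10,7,4,1$ & $94/101$\\
Foster graph & (3,2,2,2,2,1,1,1;1,1,1,1,2,2,2,3) & $89,43,20,\frac{17}2,\frac{11}4,\frac52,2,1$ & $319/356$\\
\hline
Line graph of 8-cage & (4,2,2,2;1,1,1,2) & $44,20,8,2$ & $15/22$\\
Line graph of 12-cage & (4,2,2,2,2,2;1,1,1,1,1,2) & $188,92,44,20,8,2$ & $83/94$
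\end{tabular}
\end{center}

\begin{proof}[Proof of Theorem \ref{main}]
Every value of $Q$ in the table, other than that of the Biggs--Smith graph, is below $\frac{11}{12}<\frac{94}{101}$. By Theorem \ref{big}, it suffices to show that a graph with $b_1\le2$ either has $Q\le\frac23$ or appears in the table.

Let $b_1\le2$, and suppose for the moment that $D\ge3$. If $c_2>1$, Lemma \ref{local} forces $b_1=2$ and $D=3$. If $c_2=1$, the neighborhood of a vertex has no induced path on three vertices, so it is a disjoint union of cliques of size $k-b_1$. There are at least two of these, whence $k\le2b_1$. So $D\ge3$ implies $b_1=2$, and $D\ge4$ implies $k\in\{3,4\}$. The cubic graphs with $D\ge4$ are in the table, which leaves two cases.

\medskip\noindent{\bf Case 1:} $D\le3$.

If $D=1$, then $Q=0$. If $D=2$, then $\phi_1\le k$ and $\phi_0=b_1\phi_1+k\ge2\phi_1$. If $D=3$, then $\phi_2\le\min(\phi_1,k)\le\frac13(\phi_1+2k)$, so $\phi_1+\phi_2\le\frac23(2\phi_1+k)=\frac23\phi_0$.

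\medskip\noindent{\bf Case 2:} $D\ge4$, $k=4$, $b_1=2$.

We reduce to valency 3 by proving a special case of a theorem of Mohar and Shawe-Taylor \cite{ms}. As $a_1=1$, each edge of $G$ lies in one triangle and each vertex in two. So $G$ is the line graph of a cubic graph $H$, whose vertices are the triangles of $G$. The girth $g$ of $H$ is at least 4, again because $a_1=1$. Let $r=\lfloor g/2\rfloor$.

Consider any path $v_0v_1\dots v_{r+1}$ in $H$. Its proper subpaths are geodesics, and $\delta=d_H(v_0,v_{r+1})$ is at least $g-r-1$. Hence $e=v_0v_1$ and $f=v_rv_{r+1}$ are at distance $r$ in $G$. The two neighbors of $f$ through $v_r$ are at distances $r-1$ and $r$ from $e$. Now look at the two neighbors through $v_{r+1}$. If $g=2r$, one of them is at distance $r-1$ from $e$ exactly when $\delta=r-1$. If $g=2r+1$, one of them is at distance at most $r$ from $e$ exactly when $\delta=r$. Thus $\delta=g-r-1$ if and only if $c_r>1$ (for even $g$) or $b_r<2$ (for odd $g$).

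This condition does not depend on the path, and it holds for a path along a shortest cycle. So $\delta=g-r-1$ for every path of length $r+1$. It follows that $H$ is distance-regular of diameter $r$, with array $(3,2,\dots,2;1,\dots,1,3)$ for even $g$ and $(3,2,\dots,2;1,\dots,1)$ for odd $g$. By the cubic classification, odd $g$ gives only the Petersen graph, whose line graph has diameter 3. For even $g$, the graph $G$ has diameter $r$ and array $(4,2,\dots,2;1,\dots,1,2)$. Since $r\ge4$, $H$ is the 8-cage or the 12-cage, and $G$ is in the table.
\end{proof}

\section{Consequences}

The same estimates give the sharper statement that appears as Theorem 2 of \cite{mk}.

\begin{proposition}
We have $Q<0.87$ unless $G$ is the Biggs--Smith graph, the Foster graph, Tutte's 12-cage, or the line graph of the 12-cage.
\end{proposition}

\begin{proof}
For $b_1\le2$ this follows from the table and the proof just given. Let $b_1\ge3$, and use the notation of the proof of Theorem \ref{big}. If $j=2$, or if $F(j-3)\le\frac32\beta$, that proof gives \eqref{goal} with $\frac34$ in place of $\frac78$, so $Q<\frac56$.

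Otherwise $\beta=2$ and $j\in\{3,4\}$, with $F(0)=\frac72$ and $F(1)=\frac{13}4$. By \eqref{head}, $Q<(1+\frac{7c_2}{2b_2})/b_1$. Since $c_2<b_2$, and $b_2<b_1$ when $c_2>1$, this bound is at most $\frac56$ unless $(b_1,b_2,c_2)=(3,2,1)$. For these parameters $\phi_1=2\phi_2+k$ and $\phi_0=6\phi_2+4k$, so
\[
Q\le\frac{(2+F(j-3))\phi_2+k}{6\phi_2+4k},
\]
and the right side increases with $\phi_2$. The proof of Lemma \ref{tail} shows that $\phi_{j-1}\le(j+\ell)s\le2jk$. If $j=3$, then $\phi_2\le6k$ and $Q\le\frac{17}{20}$. If $j=4$, then $\phi_2=2\phi_3+k\le17k$ and $Q\le\frac{361}{424}<0.86$.
\end{proof}

As in \cite{biggs,mk}, there is a consequence for simple random walk. The function $h_v$ in the proof of Proposition \ref{res} vanishes at $v$, and elsewhere exceeds its average over the neighbors by 1. It is therefore the expected time to reach $v$, and by Theorem \ref{main} this time is at most $\frac{195}{101}(n-1)$.

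Finally, we justify the remark on cubic graphs made in the introduction. Let $k=3$ and $D\ge3$, so that $b_1=2$ and $j\ge2$. Then $(c_i,b_i)=(1,2)$ for $1\le i<j$. Hence $n>2^j$, and \eqref{rec} gives $\phi_i=2^{-i}(n+2)-3$ for $i<j$. Summing, we find $Q\ge1-(3j-1)2^{-j}$. Any bound on $Q$ by a constant less than 1 therefore bounds $j$, and by Lemma \ref{diam} it bounds $D$. So every proof of Theorem \ref{main} also yields the finiteness of the class of cubic distance-regular graphs.

\end{document}
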